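\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand{\p}{\mathbf{P}^{1}}
\newcommand{\hig}{\mathcal{H}iggs}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\mathrm{SL}_{2}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short construction of the Poincar\'e sheaf for rank $2$ Higgs bundles on $\p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
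Mao Li proved that the Poincar\'e line bundle for semistable $O(n)$-valued rank two Higgs bundles on $\p$, $n\geq 2$, extends to a maximal Cohen-Macaulay sheaf on $\hig_{ss}\times_{H}\hig_{ss}$, flat over both factors. We give a short proof by elementary commutative algebra. The theorem reduces to a statement about one module on the cone $\det M=bc$. This module carries an action of $\SL$, and its middle weight space is an exterior power of a free module. The proof needs no Hilbert scheme of a surface, no blowup, and no previous construction of the Poincar\'e sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Poincar\'e sheaf}
We work over an algebraically closed field $k$ of characteristic $0$ and fix $n\geq 2$. Put $V_{m}=H^{0}(\p,O(m))$. Let $\hig$ be the stack of pairs $(E,\phi)$, where $E$ is a rank $2$ bundle on $\p$ and $\phi\colon E\to E(n)$. Such a pair is semistable if every $\phi$-invariant line subbundle has degree at most $\frac12\deg E$. The semistable pairs form an open substack $\hig_{ss}$.

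The characteristic polynomial of $\phi$ is a point of the Hitchin base $H=V_{n}\times V_{2n}$. It defines a double cover $C\to\p$, the spectral curve, and $\phi$ makes $E$ into an $O_{C}$-module. We call $\phi$ \emph{regular} if this module is invertible. Equivalently, $\phi$ is not a scalar at any point of $\p$.

For a $T$-flat coherent sheaf $G$ on $\p\times T$, write $\lambda(G)=\det Rp_{*}G$, where $p$ is the projection to $T$. Let $(E,\phi)$ and $(F,\psi)$ be the two universal Higgs bundles on $\hig_{ss}\times_{H}\hig_{ss}$, and let $j$ be the inclusion of the open substack where $\phi$ or $\psi$ is regular. On this substack one has the Poincar\'e line bundle
\begin{equation}\label{poincare}
\cP^{\circ}=\lambda(E\otimes_{O_{C}}F)\otimes\lambda(O_{C})\otimes\lambda(E)^{-1}\otimes\lambda(F)^{-1}.
\end{equation}
For smooth $C$ it is the kernel of the Fourier-Mukai transform of the Jacobian. The expected self-duality of the Hitchin system leads one to look for a good extension of $\cP^{\circ}$ to the whole product.

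\subsection{Main result}
We give a new proof of the main theorem of \cite{Li1}.

\begin{theorem}[Li]\label{main}
The sheaf $\cP=j_{*}\cP^{\circ}$ is a coherent maximal Cohen-Macaulay extension of $\cP^{\circ}$ to $\hig_{ss}\times_{H}\hig_{ss}$. It is flat over each factor $\hig_{ss}$.
\end{theorem}

\subsection{Review of previous work}
For integral curves, the Poincar\'e sheaf was constructed by Esteves and Kleiman \cite{EK} in the case of double points, and by Arinkin \cite{Ar} for all planar singularities. Melo, Rapagnetta and Viviani \cite{MRV} treated reduced curves. Arinkin builds a sheaf on the Hilbert scheme of points of a surface, using Haiman's isospectral Hilbert scheme \cite{Ha}, and descends it along the Abel map.

Li \cite{Li1} adapts this construction to pairs in which one Higgs field is generically regular. To reach the scalar Higgs fields, Li resolves a rational map to the Hilbert scheme by a blowup, pulls Arinkin's sheaf back, and pushes it down. A vanishing theorem and Grothendieck duality then show that the result is Cohen-Macaulay. The sequel \cite{Li2} extends this method to curves of any genus. Toda's recent work on the Dolbeault geometric Langlands conjecture \cite{To1,To2} uses the Hilbert scheme construction over the locus of reduced spectral curves. We know of no earlier proof of Theorem~\ref{main} that avoids it.

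Several ingredients of our proof are borrowed. We describe a Higgs field by the zeros of an off-diagonal entry and the eigenvalues at those zeros; this is classical \cite{Mu} and is also used in \cite{Li1}. The resulting formula for $\cP^{\circ}$ is its usual pullback along the Abel map. The exterior power in Section~\ref{sec:free} corresponds to the antisymmetrization in Arinkin's formula. The self-duality in Lemma~\ref{symmetry} is a form of \cite[Lemma 6.2]{Ar}, and the idea that it can do half of the work at a scalar Higgs field is taken from \cite{Li1}. Lemma~\ref{HO} is a criterion of Hartshorne and Ogus \cite{HO}. Lemma~\ref{wedge} is a form of a result of Laksov and Thorup \cite{LT}; see also \cite{GS}. We prove all of these in the form needed, so nothing from the papers above is assumed.

What is new is the free weight space of Proposition~\ref{free}, the depth estimate it gives, and the reduction of the whole theorem to one family of cones. Our argument uses rank $2$ and the curve $\p$, and we make no claim about the more general setting of \cite{Li2}.

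\subsection{Outline of the construction and a reformulation of the main theorem}\label{outline}
Fix $d\geq 2$. Let $B$ be the affine space of $2\times2$ matrices with entries in $V_{d}$, and consider the cone
$$X=X_{d}=\{(M,b,c)\in B\times V_{d}\times V_{d}:\ \det M=bc\}.$$
Let $X'\subseteq X$ be the open set where $c\neq0$ and the matrix $M$ is nonzero at every root of $c$. Over $X'$ the form $c$ defines a relative divisor $D\subseteq\p\times X'$ of degree $d$. The matrix $M$ has constant rank one on $D$, so
$$N_{D}=\coker\big(M\colon O_{D}(e-d)^{2}\to O_{D}(e)^{2}\big)$$
is a line bundle on $D$. Here $e=\lceil d/2\rceil-1$; this twist is only a normalization. Put $\cL=\lambda(N_{D})$, and let $P$ be the direct image of $\cL$ under $X'\hookrightarrow X$. Since $X$ is affine, we identify $P$ with its module of global sections.

\begin{theorem}\label{model}
$P$ is a maximal Cohen-Macaulay sheaf on $X$.
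\end{theorem}

The cone $X_{n}$ parameterizes pairs $(\phi,\psi)$ of traceless Higgs fields on trivial bundles with equal determinants, and $P$ is the pullback of $\cP$. Conversely, we shall see that near any point $\cP$ is a pullback of $P$, for a suitable $d$.

The proof of Theorem~\ref{model} has three steps.
\begin{enumerate}
\item Conjugation of $\phi$ gives an action of $\SL$ on $P$. The middle weight space of $P$ is a free module over $k[B]$. This implies that $P$ is Cohen-Macaulay away from the vertex.
\item Every irreducible representation in $P$ meets the middle weight space. It follows that $P$ is flat over the space of fields $\psi$, so its depth at the vertex is at least $3d+3$.
\item The dual of $P$ has the same depth, and $2(3d+3)\geq\dim X+2$. This forces $P$ to be Cohen-Macaulay at the vertex too.
\end{enumerate}

Section~\ref{sec:prelim} contains the algebraic lemmas. Section~\ref{sec:higgs} gives a dimension count and a formula for $\cP^{\circ}$. Theorem~\ref{model} is proved in Section~\ref{sec:free}, and Theorem~\ref{main} is deduced in Section~\ref{sec:proof}.

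\section{Preliminaries}\label{sec:prelim}

\subsection{Cohen-Macaulay sheaves}
Schemes are of finite type over $k$, and statements about stacks are checked on smooth charts. We abbreviate ``maximal Cohen-Macaulay'' to MCM and write $G^{\vee}=\mathcal{H}om(G,O)$. An open subset is \emph{big} if its complement has codimension at least $2$. Flat preimages of big open subsets are big. For the standard facts about depth and Gorenstein rings, see \cite[Chapters 1--3]{BH}.

\begin{lemma}\label{CM}
Let $Y$ be a Cohen-Macaulay scheme, $j\colon U\hookrightarrow Y$ a big open subset, $G$ an MCM sheaf on $Y$, and $L$ a line bundle on $U$.
\begin{enumerate}
\item $G=j_{*}j^{*}G$.
\item The sheaf $j_{*}L$ is coherent, and $(j_{*}L)^{\vee}=j_{*}(L^{-1})$. Its formation commutes with flat base change, and it does not change if $U$ is replaced by a smaller big open subset.
\item If $Y'\subseteq Y$ has pure codimension $r$ and is cut out by $r$ equations, then $G|_{Y'}$ is MCM on $Y'$.
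\item If $Y$ is flat over a smooth scheme $S$, then so is $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $G$ has depth at least $2$ along $Y\setminus U$. In particular $O_{Y}=j_{*}O_{U}$. By adjunction, the dual of any coherent extension of $L^{\pm1}$ is therefore $j_{*}(L^{\mp1})$. This gives the first sentence of (2); the second follows from flat base change and (1).

A regular sequence in a local ring of $Y$ is regular on $G$, which gives (3). For (4), local coordinates on $S$ form a regular sequence on $Y$, hence on $G$, and the local criterion for flatness applies.
\end{proof}

\begin{lemma}[Hartshorne--Ogus]\label{HO}
Let $R$ be a Gorenstein local ring of dimension $r$. Let $G$ be a finite $R$-module with $G^{\vee}\neq 0$ which is MCM at every nonmaximal prime. If
$$\depth G+\depth G^{\vee}\geq r+2,$$
then $G$ is MCM.
\end{lemma}

\begin{proof}
Suppose not, and let $s\geq1$ be minimal with $\Ext^{s}(G,R)\neq0$. This module has finite length, and $s\leq r-\depth G\leq r-2$. Dualizing a free resolution $L_{\bullet}$ of $G$ gives an exact sequence
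$$0\to G^{\vee}\to L_{0}^{\vee}\to\cdots\to L_{s}^{\vee}\to Q\to0.$$
The cokernel $Q$ contains $\Ext^{s}(G,R)$, so it has depth $0$. By the depth lemma, $\depth G^{\vee}=s+1\leq r+1-\depth G$, a contradiction.
\end{proof}

\subsection{Divisors on $\p$ and exterior powers}
Let $D\subseteq\p\times T$ be a relative effective divisor. A line bundle on $D$ is trivial locally on $T$, and $\lambda$ replaces its transition functions by their norms. Since the norm is multiplicative, line bundles $N,N'$ on $D$ satisfy
\begin{equation}\label{norm}
\lambda(N\otimes N')\simeq\lambda(N)\otimes\lambda(N')\otimes\lambda(O_{D})^{-1}.
\end{equation}

Now let $Z\subseteq\p\times T$ be a relative effective divisor of degree $2d$. Let $\rho\colon W\to T$ be the scheme of decompositions $Z=D+D'$ into effective divisors of degree $d$. It is a base change of the addition map $\mathbf{P}^{d}\times\mathbf{P}^{d}\to\mathbf{P}^{2d}$, so $\rho$ is finite and flat of degree $\binom{2d}{d}$.

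\begin{lemma}[Laksov--Thorup]\label{wedge}
For a line bundle $N$ on $Z$, restriction of sections to $D$ induces an isomorphism
$$\textstyle\bigwedge^{d}p_{*}N\xrightarrow{\ \sim\ }\rho_{*}\lambda(N|_{D}).$$
\end{lemma}

\begin{proof}
Both sides are locally free of rank $\binom{2d}{d}$, so it suffices to prove surjectivity. Working locally on $T$, we may assume that $N=O_{Z}$ and that $Z$ lies in an affine line with coordinate $z$. The divisor $D$ is given by a monic polynomial, and the equation of $D'$ is found from it by division. Hence $\rho_{*}O_{W}$ is a quotient of the ring $O_{T}[x_{1},\dots,x_{d}]^{S_{d}}$ of symmetric polynomials in the roots of $D$.

Trivialize $\lambda(O_{D})$ by $1\wedge z\wedge\dots\wedge z^{d-1}$. Our map becomes
$$z^{m_{1}}\wedge\dots\wedge z^{m_{d}}\longmapsto\frac{\det(x_{l}^{m_{i}})}{\det(x_{l}^{i-1})},$$
as one sees by reducing $z^{m_i}$ modulo $\prod_l(z-x_{l})$ and evaluating at the indeterminates $x_{l}$. These quotients include all Schur polynomials, so they span the symmetric polynomials.
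\end{proof}

\section{Moduli of rank two Higgs bundles on $\p$}\label{sec:higgs}

\subsection{The Hitchin fibration}
Let $\cM\subseteq\hig_{ss}$ be the substack where $\tr\phi=0$. Subtracting $\frac12\tr\phi$ from $\phi$ gives
$$\hig_{ss}\simeq V_{n}\times\cM,\qquad\hig_{ss}\times_{H}\hig_{ss}\simeq V_{n}\times\cX,$$
where $\cX\subseteq\cM\times\cM$ is defined by $\det\phi=\det\psi$. This operation only translates the spectral curve, so $\cP^{\circ}$ is pulled back from $\cX$. It is thus enough to prove Theorem~\ref{main} on $\cX$.

From now on all Higgs fields are traceless. Such a field is regular exactly when it vanishes at no point of $\p$. If it is not identically zero, it preserves at most two line subbundles.

Write $E\simeq O(\alpha)\oplus O(\alpha+\delta)$ with $\delta\geq0$. If $(E,\phi)$ is semistable, then $\delta\leq n$, since otherwise the second summand is invariant and destabilizing. The next proposition is well known, but a direct count is short.

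\begin{proposition}\label{geometry}
The stack $\cM$ is smooth, its regular locus is big, and $\det\colon\cM\to V_{2n}$ is flat. Hence $\cX$ is a complete intersection of codimension $2n+1$ in $\cM\times\cM$, both projections $\cX\to\cM$ are flat, and the locus where both fields are regular is big in $\cX$.
\end{proposition}

\begin{proof}
Let $\mathcal{E}nd_{0}$ denote traceless endomorphisms. For $\delta\leq n$, the bundle $\mathcal{E}nd_{0}(E)(n)\simeq O(n-\delta)\oplus O(n)\oplus O(n+\delta)$ is globally generated and has no $H^{1}$. So $\cM$ is open in a vector bundle of rank $3n+3$ over the smooth stack of bundles with $\delta\leq n$. Vanishing at a given point of $\p$ imposes three independent conditions on $\phi$, so the regular locus is big.

Bundles of a given splitting type form a stratum of codimension $\kappa=h^{1}(\mathcal{E}nd\,E)=\max(\delta-1,0)$. For a fixed $E$, write
\begin{equation}\label{phi}
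\phi=\begin{pmatrix}-a&-b\\ c&a\end{pmatrix},\qquad a\in V_{n},\quad b\in V_{n-\delta},\quad c\in V_{n+\delta}.
\end{equation}
The equation $\det\phi=f$ reads $bc=a^{2}+f$. When $a^{2}+f\neq0$, there are finitely many pairs $(b,c)$ up to a scalar, so these solutions have dimension at most $n+2$. There are at most two other values of $a$, and for them $bc=0$; these solutions have dimension at most $n+\delta+1$. Both numbers are at most $n+2+\kappa$. Every fiber of $\det$ therefore has codimension at least
$$\kappa+(3n+3)-(n+2+\kappa)=2n+1=\dim V_{2n}.$$
Since source and target are smooth, $\det$ is flat \cite[Theorem 23.1]{Ma}. The remaining assertions follow by base change.
\end{proof}

By Lemma~\ref{CM}, the sheaf $\cP=j_{*}\cP^{\circ}$ is coherent. On a smooth chart of $\cX$, it can be computed from any big open subset on which $\cP^{\circ}$ is defined.

\subsection{A formula for the Poincar\'e line bundle}\label{abel}
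Let $(E,\phi)$ and $(F,\psi)$ be families of Higgs bundles over a scheme $T$. Let $E_{1}\subseteq E$ be a line subbundle with quotient $E_{2}$. Suppose that the map $c\colon E_{1}\to E_{2}(n)$ induced by $\phi$ is nonzero on every fiber, and let $D$ be its divisor. On $D$ the field $\phi$ is triangular. It acts on $E_{2}|_{D}$ by some $a\in H^{0}(O_{D}(n))$ and on $E_{1}|_{D}$ by $-a$. Put
$$N_{D}=\coker\big(a-\psi\colon F(-n)|_{D}\to F|_{D}\big).$$

\begin{lemma}\label{formula}
Suppose that $\det\phi=\det\psi$. Over the open subset of $T$ where $\psi$ is regular, $N_{D}$ is a line bundle on $D$, and there is a natural exact sequence
\begin{equation}\label{sequence}
0\to E_{1}\otimes F\to E\otimes_{O_{C}}F\to E_{2}\otimes N_{D}\to0.
\end{equation}
On this subset $\cP^{\circ}\simeq\lambda(N_{D})\otimes\cA$, where
$$\cA=\lambda(E_{1}\otimes F)\otimes\lambda(E_{2}|_{D})\otimes\lambda(O_{D})^{-1}\otimes\lambda(O_{C})\otimes\lambda(E)^{-1}\otimes\lambda(F)^{-1}$$
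is a line bundle on all of $T$.
\end{lemma}

\begin{proof}
Since $O_{C}=O\oplus O(-n)$, the $O_{C}$-linear map $E_{1}\otimes O_{C}\to E$ is the map $(1,\phi)\colon E_{1}\oplus E_{1}(-n)\to E$. It is injective with cokernel $E_{2}|_{D}$. As an $O_{C}$-module, this cokernel is a line bundle on the copy of $D$ embedded in $C$ by $a$. The restriction of $F$ to that copy is $N_{D}$. Tensoring with the invertible $O_{C}$-module $F$ gives \eqref{sequence}. The last assertion follows from \eqref{poincare} and \eqref{norm}.
\end{proof}

\section{A freeness result}\label{sec:free}

In this section we prove Theorem~\ref{model}. We use the notation of Subsection~\ref{outline}, and apply Section~\ref{sec:higgs} with $d$ in place of $n$.

\subsection{Symmetries of $P$}
Write $M=a-\psi$ with $a\in V_{d}$ and $\psi$ traceless, and form $\phi$ from $a,b,c$ as in \eqref{phi}. Then $\det M-bc=\det\psi-\det\phi$, so
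$$X=\{(\phi,\psi)\in(\mathfrak{sl}_{2}\otimes V_{d})^{2}:\ \det\phi=\det\psi\}.$$
Regard $\phi$ and $\psi$ as Higgs fields on $E=O^{2}$ and $F=O(e)^{2}$. These bundles are rigid and semistable, so $X$ is a smooth chart of $\cX$. By Proposition~\ref{geometry}, $X$ is a complete intersection of dimension $4d+5$, and both projections to $\mathfrak{sl}_{2}\otimes V_{d}$ are flat. In particular, the locus where $bc\neq0$ and both fields are regular is big. So is $X'$, which contains it.

Take $E_{1}$ to be the first summand of $E$. Then the two definitions of $D$ and $N_{D}$, in Subsections~\ref{outline} and~\ref{abel}, agree. The bundles $\lambda(O_{D}(m))$ are pulled back from $V_{d}\setminus\{0\}$, whose Picard group is trivial. Together with \eqref{norm}, this gives
\begin{equation}\label{twist}
\lambda(O_{D}(m))\simeq O_{X'},\qquad\lambda(N_{D}(m))\simeq\cL\qquad\text{for all }m\in\mathbf{Z}.
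\end{equation}

By \eqref{sequence} and Lemma~\ref{CM}(2), $P$ is also the direct image of $\lambda(E\otimes_{O_{C}}F)$ from the locus where $\psi$ is regular. The group $\SL$ acts on $X$ by conjugating $\phi$ and fixing $\psi$. Its standard action on $E=O^{2}$ makes $\lambda(E\otimes_{O_{C}}F)$ equivariant. Thus $P$ is an $\SL$-equivariant module, and in particular a rational representation of $\SL$.

\begin{lemma}\label{symmetry}
Let $\sigma(\phi,\psi)=(\psi,\phi)$ and $\iota(\phi,\psi)=(\phi,-\psi)$. Then $\sigma^{*}P\simeq P$ and $\iota^{*}P\simeq P^{\vee}$.
\end{lemma}

\begin{proof}
The sheaf $E\otimes_{O_{C}}F$ is the cokernel of $\phi\otimes1-1\otimes\psi\colon O(e-d)^{4}\to O(e)^{4}$, which is symmetric in $\phi$ and $\psi$. This gives the first isomorphism where both fields are regular, and hence everywhere.

The involution $\iota$ fixes $c$ and replaces $M$ by its adjugate $a+\psi$, so it preserves $X'$. On $D$ the matrix $M$ has constant rank one, so its kernel is the image of its adjugate. We obtain an exact sequence
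$$0\to(\iota^{*}N_{D})(-d)\to O_{D}(e)^{2}\to N_{D}\to0.$$
By \eqref{twist}, $\iota^{*}\cL\simeq\cL^{-1}$. Now apply Lemma~\ref{CM}(2).
\end{proof}

\subsection{The middle weight space}
Let $P=\bigoplus_{m}P_{m}$ be the decomposition into weight spaces for the torus $\mathrm{diag}(t,t^{-1})\subseteq\SL$. This torus acts on $X$ by $(M,b,c)\mapsto(M,t^{2}b,t^{-2}c)$, so each $P_{m}$ is a module over the polynomial ring $k[B]$. Our choice of $e$ gives
$$\epsilon:=\chi(F)-d=2e+2-d\in\{0,1\}.$$

\begin{proposition}\label{free}
\leavevmode
\begin{enumerate}
\item All weights of $P$ are congruent to $\epsilon$ modulo $2$, and $P_{\epsilon}$ is a free $k[B]$-module of rank $\binom{2d}{d}$.
\item $P$ is MCM on the open set $X^{*}=\{bc\neq0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the cokernel of the injective map $M\colon O(e-d)^{2}\to O(e)^{2}$ on $\p\times B$, and put $K=p_{*}N$. Since $0\leq e<d$, the cohomology sequence reads
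$$0\to H^{0}(O(e))^{2}\otimes O_{B}\to K\to H^{1}(O(e-d))^{2}\otimes O_{B}\to0.$$
So $K$ is free of rank $2d$.

Let $B^{*}\subseteq B$ be the open set where the form $\det M$ is nonzero, and let $Z\subseteq\p\times B^{*}$ be the divisor of $\det M$. Let $W$ be the scheme of decompositions $Z=D+D'$ into divisors of degree $d$. Taking the divisors of $c$ and $b$ gives a factorization
$$X^{*}\xrightarrow{\ q\ }W\xrightarrow{\ \rho\ }B^{*}.$$
Given $M$ and the two divisors, the forms $b,c$ with $bc=\det M$ are determined up to $(b,c)\mapsto(ub,u^{-1}c)$ with $u$ a unit. So $q$ is a torsor under the torus modulo $\pm1$.

Let $B^{\circ}\subseteq B^{*}$ be the locus where $\psi$ is regular, and let $W^{\circ}$ and $X^{\circ}$ be its preimages. We have seen that $X^{\circ}$ is big in $X$. Also $B^{\circ}$ is big in $B$: by Proposition~\ref{geometry}, the regular locus is big and the locus $\det\psi=-a^{2}$ has codimension $2d+1$. Over $B^{\circ}$ the matrix $M$ has constant rank one on $Z$, so $N$ is a line bundle on $Z$. The line bundle $\cL_{W}=\lambda(N|_{D})$ on $W^{\circ}$ satisfies $q^{*}\cL_{W}=\cL|_{X^{\circ}}$, and Lemma~\ref{wedge} gives
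\begin{equation}\label{push}
\rho_{*}\cL_{W}\simeq\textstyle\bigwedge^{d}K|_{B^{\circ}}.
\end{equation}

(1) The torus preserves $E_{1}$, so \eqref{sequence} is equivariant for it. It acts on $E_{1}$ by $t$ and on $E_{2}$ by $t^{-1}$, while $F$ and $N_{D}$ are pulled back from $W^{\circ}$. The outer terms of \eqref{sequence} have Euler characteristics $\chi(F)$ and $d$. Hence, as an equivariant line bundle on $X^{\circ}$, the bundle $\lambda(E\otimes_{O_{C}}F)$ is $q^{*}\cL_{W}$ twisted by the character $t^{\chi(F)-d}=t^{\epsilon}$. The sections of $q^{*}\cL_{W}$ have even weights, and the invariant ones are the sections of $\cL_{W}$. This proves the claim about parity, and shows that
$$P_{\epsilon}=\Gamma(W^{\circ},\cL_{W})\simeq\Gamma\big(B^{\circ},\textstyle\bigwedge^{d}K\big)=\Gamma\big(B,\textstyle\bigwedge^{d}K\big).$$

(2) Let $G$ be the direct image of $\cL_{W}$ under $W^{\circ}\hookrightarrow W$. By \eqref{push}, the sheaf $\rho_{*}G\simeq\bigwedge^{d}K|_{B^{*}}$ is free of finite rank. Since $\rho$ is finite and $B^{*}$ is smooth, $G$ is coherent and MCM. By flat base change $P|_{X^{*}}=q^{*}G$, and this is MCM because $q$ is smooth.
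\end{proof}

\begin{corollary}\label{flat}
$P$ is flat over the polynomial ring $k[\psi]$ generated by the $3d+3$ coefficients of $\psi$.
\end{corollary}

\begin{proof}
The action of $\SL$ on $P$ is $k[\psi]$-linear. Let $S^{m}$ be the irreducible representation of highest weight $m$. Complete reducibility gives a decomposition of $k[\psi]$-modules
$$P=\bigoplus_{m\equiv\epsilon\ (\mathrm{mod}\ 2)}S^{m}\otimes_{k}P^{(m)},\qquad P^{(m)}=\Hom_{\SL}(S^{m},P).$$
Each of these $S^{m}$ contains the weight $\epsilon$ exactly once, so $P_{\epsilon}\simeq\bigoplus_{m}P^{(m)}$. The module $P_{\epsilon}$ is free over $k[B]=k[a,\psi]$, hence over $k[\psi]$. So every $P^{(m)}$ is projective over $k[\psi]$, and therefore $P$ is too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Let $(\phi,\psi)$ be a closed point of $X$. If $\phi\neq0$, choose a basis of $k^{2}$ in which neither vector spans a $\phi$-invariant subbundle. In this basis $b\neq0$ and $c\neq0$. So the point lies in an $\SL$-translate of $X^{*}$, and $P$ is MCM there by Proposition~\ref{free}. Using $\sigma$, we get the same conclusion if $\psi\neq0$. Thus $P$ is MCM away from the vertex.

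At the vertex, the coefficients of $\psi$ form a regular sequence on $P$ by Corollary~\ref{flat}. The involution $\iota$ fixes the vertex, so by Lemma~\ref{symmetry} the depths there satisfy
$$\depth P+\depth P^{\vee}=2\depth P\geq6d+6\geq4d+7=\dim X+2.$$
Since $X$ is a complete intersection, Lemma~\ref{HO} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It suffices to show that $\cP$ is MCM at every $k$-point $x=\big((E_{0},\phi_{0}),(F_{0},\psi_{0})\big)$ of $\cX$. Flatness over both factors then follows from Proposition~\ref{geometry} and Lemma~\ref{CM}(4).

\subsection{Both Higgs fields vanish}
If $\phi_{0}=\psi_{0}=0$, semistability gives $E_{0}\simeq O(\alpha)^{2}$ and $F_{0}\simeq O(\beta)^{2}$. Pairs of Higgs fields on these two bundles with equal determinants form a smooth chart $X_{n}\to\cX$ through $x$. Consider the big open subset of this chart where $c\neq0$ and $\psi$ is regular. There, by \eqref{twist}, the bundle $\cA$ of Lemma~\ref{formula} is trivial and $\cP^{\circ}\simeq\cL$. So $\cP$ pulls back to $P$, which is MCM by Theorem~\ref{model}.

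\subsection{One Higgs field is nonzero}
Formula \eqref{poincare} is symmetric, so we may assume $\phi_{0}\neq0$. Choose a smooth map $T\to\cM\times\cM$ from a connected affine scheme, and a point $t_{0}$ over $x$. We shrink $T$ around $t_{0}$ whenever necessary. Let $Y\subseteq T$ be the preimage of $\cX$. It is defined by the vanishing of the form $\Delta=\det\psi-\det\phi$, and it has pure codimension $2n+1$. We shall embed $Y$ as a complete intersection in $T\times X_{d}$, for a suitable $d$.

Write $E_{0}\simeq O(\alpha)\oplus O(\alpha+\delta)$ with $0\leq\delta\leq n$. This bundle has infinitely many subbundles isomorphic to $O(\alpha)$, so one of them is not $\phi_{0}$-invariant. Since $H^{1}(E_{0}(-\alpha))=0$, it extends to a line subbundle $E_{1}\subseteq E$ over $T$. The construction of Subsection~\ref{abel} now gives a divisor $D$ and a section $a$ of $O_{D}(n)$. The degree of $D$ is $d=n+\delta$, so $2\leq d\leq2n$.

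Choose a coordinate $z$ on $\p$ such that $D$ avoids $\infty$, and regard elements of $V_{m}$ as polynomials in $z$ of degree at most $m$. Then $O_{D}=O_{T}[z]/(c_{T})$ for a monic polynomial $c_{T}$ of degree $d$. Trivialize $F|_{D}$, and represent $a-\psi|_{D}$ by a matrix $M_{T}$ with entries in $O_{T}[z]$ of degree less than $d$. On $D$ we have $\det\phi=-a^{2}$, and so
\begin{equation}\label{congruence}
\det M_{T}\equiv\Delta\pmod{c_{T}}.
\end{equation}

Let $Y'\subseteq T\times X_{d}$ be the closed subscheme defined by
\begin{itemize}
\item the $5d+5$ equations $M=M_{T}$ and $c=c_{T}$, and
\item the vanishing of the $2n+1-d$ coefficients of $z^{d},\dots,z^{2n}$ in $\Delta$.
\end{itemize}
On $Y'$ we have $\det M_{T}=bc_{T}$. By \eqref{congruence}, the monic polynomial $c_{T}$ then divides $\Delta$, which has degree less than $d$; thus $\Delta=0$ on $Y'$. Conversely, on $Y$ the congruence \eqref{congruence} gives a unique polynomial $b$ with $\det M_{T}=bc_{T}$, and $b$ has degree less than $d$. So $Y'$ is the graph of a morphism $\gamma\colon Y\to X_{d}$. Its codimension in $T\times X_{d}$ is
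$$(2n+1)+(4d+5)=(5d+5)+(2n+1-d),$$
which is the number of its equations. The pullback of $P$ to $T\times X_{d}$ is MCM by Theorem~\ref{model}, because $T$ is smooth. By Lemma~\ref{CM}(3), $\gamma^{*}P$ is MCM on $Y$.

Finally, consider the big open subset of $Y$ where $\psi$ is regular. There $M_{T}$ vanishes nowhere on $D$, so $\gamma$ maps this subset into $X'$, and $\gamma^{*}P=\gamma^{*}\cL\simeq\lambda(N_{D})$. By Lemma~\ref{formula}, the MCM sheaf $\gamma^{*}P\otimes\cA$ agrees with $\cP^{\circ}$ on this subset. By Lemma~\ref{CM}(1) and (2), it is isomorphic to the pullback of $\cP$ to $Y$. Hence $\cP$ is MCM at $x$, and Theorem~\ref{main} is proved. \qed

\end{document}
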